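\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\dH}{\dim_{\mathrm H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Kakeya sets with an arbitrary notion of direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Kakeya set and Kakeya maximal function problems for all projectively flat H\"ormander-type families of curves, in every dimension. If Bourgain's condition fails by a matrix of rank $r$, then the least dimension of a Kakeya set in $\R^n$ is $n-\min(r,\lfloor (n-1)/2\rfloor)$. This value is attained inside a plane, and it determines the $L^p$ norm of the maximal operator for every $p$, up to $\delta^{-\eps}$. The dichotomy of Guo--Guth--Nadjimzadah--Shen--Zhang in $\R^3$ thus becomes a full scale of behaviors in $\R^n$.

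More generally, for every smooth submersion $\Psi$ on an open set of lines, we find the sharp relation between the dimension of a union of lines and the dimension of their image under $\Psi$. It depends on $\Psi$ only through the target dimension and one other integer. The proofs use the recent linear Kakeya maximal theorem as an input.
\end{abstract}

\maketitle

\section{Introduction}

A Kakeya problem consists of a family of curves and a rule assigning a direction to each curve. For lines with their usual slopes, Wang and Zahl proved the set conjecture in $\R^3$ \cite{WZ}, and a recent manuscript of OpenAI proves the maximal conjecture in all dimensions \cite{OAI}. Nadjimzadah showed that several curved problems can be lifted to this linear one \cite{Na}. Using his lifts, He and Jian proved that Kakeya sets have full dimension for every phase satisfying Bourgain's condition \cite{HJ}.

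Without Bourgain's condition the dimension can be as small as $\lceil (n+1)/2\rceil$, though no smaller \cite{Bo,Wi,BG}, and one would like to read it off from the geometry of the family. This was done in \cite{Na} for Wisewell's quadratic curves, which depend linearly on their parameters. Guo, Guth, Nadjimzadah, Shen and Zhang \cite{GGNSZ} singled out an infinite-dimensional class, the \emph{projectively flat} families, in which the curves can be straightened but the rule assigning directions is arbitrary. They showed that these are exactly the families with the incidence structure of Wolff's hairbrush argument, and that in $\R^3$ each of them has either the best or the worst possible behavior.

In this paper we compute the least dimension and the maximal function exponents for the whole projectively flat class in $\R^n$. Every integer between the two extremes occurs.

The main task is to prove the lower bounds. We show that if the worst compression is absent, then each line carries a distinguished \emph{focal point}. After a suitable number of parameters are frozen, the focal points behave as if they lay on a Lipschitz hypersurface and determined the direction. The linear Kakeya theorem, applied once at each of many scales, then carries this separation outward along the lines. We first look at a case in which the focal time does not move.

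\subsection{A basic example}\label{subsec:example}

Write $m=n-1$ and fix $r\leq m/2$. Consider the segments $\{(a+tv,t):1\leq t\leq 2\}$, where $a,v\in\R^m$, and declare the direction of a segment to be
\begin{align}
y=(v_1,\ldots,v_{m-r},a_{m-r+1},\ldots,a_m).
\end{align}
This is a Kakeya problem in $m-r$ coordinates and a Nikodym problem in the other $r$. The $(n-r)$-plane
\begin{align}
\{(x,t):x_i=x_{m-r+i}\text{ for }1\leq i\leq r\}
\end{align}
contains a segment in every direction. Conversely, deleting the last $r$ coordinates of $x$ turns any set with a segment in every direction into a linear Kakeya set in $\R^{n-r}$. So the least dimension is $n-r$.

The number $r$ has an invariant meaning. Among the lines through a given point at $t=\infty$, the direction $y$ varies in only $r$ dimensions. For a nonlinear notion of direction, the time at which this happens depends on the line, and there is no longer a projection onto a linear Kakeya set.

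\subsection{Main results}

We follow the framework of \cite{GGNSZ,Na}. Let $W,Y\subset\R^m$ be open balls, let $I$ be a compact interval, and let $X:W\times I\times Y\to\R^m$ be smooth. Put
\begin{align}
\gamma_{y,w}=\{(X(w,t;y),t):t\in I\},\qquad S=(\nabla_wX)^{-1}\nabla_yX.
\end{align}
The family is of \emph{H\"ormander type} if $\nabla_wX$ and $\partial_tS$ are invertible everywhere. An \emph{$X$-Kakeya set} is a compact set containing a curve $\gamma_{y,w(y)}$ for every $y$ in some ball in $Y$. For compact balls $W_0\subset W$ and $Y_0\subset Y$, the maximal function is
\begin{align}
\cK^X_\delta f(y)=\sup_{w\in W_0}\frac1{|N_\delta(\gamma_{y,w})|}\int_{N_\delta(\gamma_{y,w})}|f|,\qquad y\in Y_0,
\end{align}
where $N_\delta$ denotes the $\delta$-neighborhood. We write $A\lessapprox B$ if $A\leq C_\eps\delta^{-\eps}B$ for every $\eps>0$. Implicit constants may depend on the maps and on fixed compact parameter sets.

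The family is \emph{projectively flat} if a local change of coordinates in $\R^n$ puts it in the form
\begin{align}\label{eq:straight}
X(w,t;y)=a(w,y)+t\,v(w,y).
\end{align}
We always work in such coordinates. Beyond H\"ormander's conditions, the smooth functions $a$ and $v$ are arbitrary.

\begin{definition}[Bourgain rank]
The \emph{Bourgain rank} of a H\"ormander-type family is
\begin{align}\label{eq:brank}
r(X)=\max_{(w,t,y)}\ \min_{\lambda\in\R}\ \rank(\partial_t^2S-\lambda\,\partial_tS).
\end{align}
\end{definition}

Bourgain's condition says that $r(X)=0$. A change of coordinates in $\R^n$ only reparameterizes the curves $t\mapsto S$, so it preserves $r(X)$. Our first result says that each unit of rank costs exactly one dimension, until the universal bound is reached.

\begin{theorem}\label{thm:flat}
Let $n\geq3$, let $X$ be a H\"ormander-type family of the form \eqref{eq:straight}, and set
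\begin{align}
d=n-\min\big(r(X),\lfloor (n-1)/2\rfloor\big).
\end{align}
\begin{enumerate}[label=(\roman*)]
\item Every $X$-Kakeya set has Hausdorff dimension at least $d$, and some $X$-Kakeya set lies in a $d$-plane.
\item For every $1\leq p\leq\infty$,
\begin{align}
\|\cK_\delta^X\|_{L^p(\R^n)\to L^p(Y_0)}\lessapprox\delta^{-(n-\min(p,d))/p}.
\end{align}
The exponent is sharp for every $p$ once $W_0$ and $Y_0$ are large enough.
\end{enumerate}
\end{theorem}

In particular, in the projectively flat class Bourgain's condition is necessary for full dimension. This is false among all H\"ormander-type families, by \cite[Theorem 1.2]{Na} and \cite{OAI}. The first intermediate case is $n=5$, $r(X)=1$, where the answer is $4$ and the universal bound is $3$. For phases with $r(X)=0$, part (i) is contained in \cite{HJ}, whose argument does not give the critical maximal estimate; see also \cite{GLX} for the translation-invariant case.

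\begin{remark}
In \cite{Na} a Kakeya set must contain every direction in a prescribed compact ball $Y_0$. If the maximum in \eqref{eq:brank} is attained above each $y\in Y_0$, then by compactness finitely many of our $d$-planes contain such a set. Wisewell's family $w+ty+t^2By$ with $B^2=0$ is straightened by $x\mapsto x-tBx$ and has Bourgain rank $\rank B$, so the formula agrees with that of \cite{Na} in this case.
\end{remark}

H\"ormander's conditions turn out to be unnecessary, and the number of direction parameters can be arbitrary. Identify $z=(a,v)\in\R^{2m}$ with the line $\ell_z=\{(a+tv,t):t\in\R\}$. A \emph{direction map} is a smooth submersion $\Psi:\cL\to\R^q$ on an open set $\cL\subset\R^{2m}$, where $1\leq q\leq 2m$. Its derivative along the lines through the point of $\ell_z$ at time $t$ is
\begin{align}
D(z,t)=\nabla_v\Psi(z)-t\,\nabla_a\Psi(z),\qquad D(z,\infty)=\nabla_a\Psi(z).
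\end{align}

\begin{definition}[Focal rank]
The \emph{focal rank} of $\Psi$ is
\begin{align}\label{eq:frank}
r(\Psi)=\max_{z\in\cL}\ \min_{t\in\R\cup\{\infty\}}\ \rank D(z,t).
\end{align}
\end{definition}

\begin{theorem}\label{thm:dimension}
Let $\Psi:\cL\to\R^q$ be a direction map and let $\Lambda\subset\cL$. If $K\subset\R^n$ contains a nondegenerate segment of every line in $\Lambda$ and $\dH K\leq1+e$, where $0\leq e\leq m$, then
\begin{align}\label{eq:main}
\dH\Psi(\Lambda)\leq\min\big(q,\ e+\lfloor e\rfloor,\ e+r(\Psi)\big).
\end{align}
For every $\Psi$ and every $e$, equality holds for some compact $\Lambda$ and $K$.
\end{theorem}

For $\Psi(a,v)=v$ the focal rank is $0$, and \eqref{eq:main} is the Kakeya conjecture for arbitrary sets of directions. For $\Psi(z)=z$ it is Oberlin's conjecture on unions of lines, proved by Zahl \cite{Za}. We use quantitative forms of both. The new assertions are the bound $e+r(\Psi)$ and the fact that no direction map admits any better bound than \eqref{eq:main}.

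For the maximal version, put $T_z(J)=\{(x,t):t\in J,\ |x-a-tv|\leq\delta\}$. Fix a compact set $\cL_0\subset\cL$, and let $\cK^\Psi_\delta f(y)$ be the supremum of the averages of $|f|$ over $T_z(I)$ with $z\in\cL_0$ and $\Psi(z)=y$. It is $0$ if there is no such $z$.

\begin{theorem}\label{thm:maximal}
Let $d=q+1-\min(r(\Psi),\lfloor q/2\rfloor)$. Then
\begin{align}\label{eq:maximal}
\|\cK^\Psi_\delta f\|_{L^d(\R^q)}\lessapprox\delta^{1-n/d}\|f\|_{L^d(\R^n)}.
\end{align}
\end{theorem}

We do not settle the problem for families that are not projectively flat. The planes that give our examples are then unavailable, and fractal compression can occur \cite{Du}. It would be interesting to know whether the lower bound $n-r(X)$ holds for every H\"ormander-type family.

\subsection{Outline}

Section \ref{sec:mechanism} records the two results we import, states the two propositions behind the lower bounds, and deduces Theorem \ref{thm:flat} from the other theorems. The propositions are proved in Sections \ref{sec:base} and \ref{sec:focal}. Theorems \ref{thm:dimension} and \ref{thm:maximal} are proved in Sections \ref{sec:dimension} and \ref{sec:maximal}.

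\section{The focal mechanism}\label{sec:mechanism}

Throughout, $\cZ$ is a finite set of lines. We say that a measurable set $E$ is \emph{$\lambda$-dense along $\cZ$ over $J$} if $|E\cap T_z(J)|\geq\lambda|T_z(J)|$ for all $z\in\cZ$.

\begin{theorem}[Linear Kakeya {\cite[Corollary 9.1]{OAI}}]\label{thm:K}
Let $N\geq2$, and let $\cK_\delta f(\omega)$ be the supremum of the averages of $|f|$ over unit tubes of radius $\delta$ in $\R^N$ parallel to $\omega$. Then $\|\cK_\delta f\|_{L^N(S^{N-1})}\lessapprox\|f\|_{L^N(\R^N)}$.
\end{theorem}

We take this statement from \cite[(4.1)]{HJ}, where it is quoted with a logarithmic loss. We use it only for $N\leq n$.

\begin{theorem}[Zahl \cite{Za}]\label{thm:Z}
Let $0\leq j\leq m-1$ be an integer and let $0<\beta\leq1$. Suppose that $\cZ\subset\cL_0$ has $O((R/\delta)^{2j+\beta})$ elements in every ball of radius $R\geq\delta$. If $E$ is $\lambda$-dense along $\cZ$ over $I$, then
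\begin{align}
|E|\gtrapprox\lambda^{j+1+\beta}\delta^{m+j}\,\#\cZ.
\end{align}
\end{theorem}

This follows by H\"older's inequality from Zahl's estimate $\|\sum 1_T\|_p\lessapprox\delta^{-j/p'}(\sum|T|)^{1/p}$ with $p'=j+1+\beta$.

We apply Theorem \ref{thm:K} in the following form, which comes from the projective equivalence of the Kakeya and Nikodym problems \cite{Ta}.

\begin{lemma}\label{lem:slice}
Let $\delta\leq R\lesssim1$, let $J$ be an interval, and let $t_*$ be at distance $\sim|J|$ from $J$. Let $\cZ$ be a set of lines in $\R^N$ with $|v|\lesssim R/|J|$, whose positions $a+t_*v$ are $\delta$-separated and lie in a ball of radius $O(R)$. If $E$ is $\lambda$-dense along $\cZ$ over $J$, then
\begin{align}
|E|\gtrapprox\lambda^N|J|\,\delta^{N-1}\#\cZ.
\end{align}
\end{lemma}

\begin{proof}
Translate so that $t_*=0$ and the ball is centered at $0$. Dividing $t$ by $|J|$ and $x$ by $R$ reduces us to $|J|=R=1$, with $\delta/R$ in place of $\delta$. Now $(x,t)\mapsto(x/t,1/t)$ is bi-Lipschitz on the relevant region and sends the line $(a,v)$ to the line $(v,a)$. The new slopes are $\delta$-separated. If $E'$ is the image of $E$, then $\cK_{C\delta}1_{E'}\gtrsim\lambda$ on a set of measure $\gtrsim\delta^{N-1}\#\cZ$. Apply Theorem \ref{thm:K}.
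\end{proof}

The lemma requires separation at a single time. Our first proposition allows each line to have its own time, provided that the times depend on the positions in a roughly Lipschitz way.

\begin{proposition}[Separation along a Lipschitz base]\label{prop:base}
Fix an integer $L\geq1$ and put $\rho=\delta^{1/L}$. Let $\cZ$ be a set of lines with $|v|\leq\rho$, with marked points $(x_z,t_z)\in\ell_z$ satisfying $|t_z|\lesssim1$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item every cube of side $\delta$ contains $x_z$ for $O(1)$ lines $z\in\cZ$;
\item for every cube $B\subset\R^m$ of side $R\in[\delta,1]$, the set $\{t_z:x_z\in B\}$ can be covered by $O(1)$ intervals of length $R$.
\end{enumerate}
Then at some time $t_*=O(1)$ there are $\gtrapprox\#\cZ$ lines of $\cZ$ with $\delta$-separated positions. The constant in $\gtrapprox$ may depend on $L$.
\end{proposition}

Taking the marked points to be focal points leads to our main estimate.

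\begin{proposition}[Focal bound]\label{prop:focal}
Let $r=r(\Psi)$ and suppose that $q\geq2r+2$. Let $\cZ\subset\cL_0$ have $\delta$-separated directions $\Psi(z)$. If $E$ is $\lambda$-dense along $\cZ$ over $I$, then
\begin{align}
|E|\gtrapprox\lambda^n\delta^{m+r}\,\#\cZ.
\end{align}
\end{proposition}

We finish this section by identifying the Bourgain rank with the focal rank.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Write $a_w=\nabla_wa$, and so on. Differentiating $(a_w+tv_w)S=a_y+tv_y$ in $t$ gives
\begin{align}\label{eq:Sderiv}
(a_w+tv_w)\,\partial_tS=v_y-v_wS,\qquad (a_w+tv_w)\,\partial_t^2S=-2v_w\,\partial_tS.
\end{align}
By the first identity and a Schur complement, $(w,y)\mapsto(a,v)$ is a local diffeomorphism. So $y=\Psi(a,v)$ locally, for a direction map $\Psi$ with $q=m$. By the second identity,
\begin{align}
\rank(\partial_t^2S-\lambda\,\partial_tS)=\rank(a_w+t'v_w),\qquad t'=t+2/\lambda,
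\end{align}
where the matrix on the right is read as $v_w$ when $t'=\infty$. The only value of $t'$ omitted is $t$, where the rank is full. The $m\times m$ matrices $a_w+t'v_w$ and $D(z,t')$ have equal rank, because both kernels are isomorphic to $\{dy=0\}\cap\{da+t'dv=0\}$. Hence $r(X)$ is the largest focal rank among the charts.

The lower bound in (i) now follows from Theorem \ref{thm:dimension} in countably many charts: if the right side of \eqref{eq:main} equals $m$, then $e\geq\lceil m/2\rceil$ and $e\geq m-r(X)$, so $1+e\geq d$. The $d$-plane is constructed in Section \ref{subsec:sharp}.

For (ii), cover $W_0\times Y_0$ by finitely many charts. In each, interpolate Theorem \ref{thm:maximal} with the trivial bounds $O(\delta^{1-n})$ on $L^1$ and $O(1)$ on $L^\infty$. For sharpness when $p\geq d$, test on the $\delta$-neighborhood of a bounded piece of the $d$-plane. When $p\leq d$, test on a $\delta$-ball centered on one of the curves. Since $\nabla_wX$ is invertible, its maximal function is $\gtrsim\delta$ on a fixed ball of directions.
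\end{proof}

\section{Proof of Proposition \ref{prop:base}}\label{sec:base}

Lines with slopes at most $\rho$ stay near a cube of side $R$ for time $R/\rho$. On that time scale the marked points above the cube look simultaneous, so Lemma \ref{lem:slice} applies.

We may assume $\rho\leq1/16$. For $\cC\subset\cZ$ put
\begin{align}
U_\cC(R)=\bigcup_{z\in\cC}T_z([t_z-R,t_z+R]).
\end{align}
By (i), $|U_\cZ(\delta)|\gtrsim\delta^n\#\cZ$. We claim that
\begin{align}\label{eq:step}
|U_\cZ(R/\rho)|\gtrapprox\rho^{-1}|U_\cZ(R)|,\qquad\delta\leq R\leq\rho.
\end{align}

Tile $\R^m$ by cubes $B$ of side $R$. By (ii), the lines with $x_z\in B$ split into $O(1)$ classes $\cC$, each with its times $t_z$ in an interval $[t_\cC,t_\cC+R]$. Let $M_\cC$ be the largest number of lines of $\cC$ that are $\delta$-separated at a common time in $[t_\cC-R,t_\cC+2R]$. Then
\begin{align}
|U_\cC(R)|\lesssim R\,\delta^mM_\cC.
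\end{align}
On the other hand, $U_\cC(R/\rho)$ contains $T_z(J)$ for every $z\in\cC$, where $J=t_\cC+[R/(4\rho),R/(2\rho)]$. Lemma \ref{lem:slice} with $\lambda=1$ gives
\begin{align}
|U_\cC(R/\rho)|\gtrapprox\rho^{-1}R\,\delta^mM_\cC\gtrsim\rho^{-1}|U_\cC(R)|.
\end{align}
The set $U_\cC(R/\rho)$ lies above the $2R$-neighborhood of $B$, so these sets have bounded overlap. Summing over the classes proves \eqref{eq:step}.

Applying \eqref{eq:step} $L$ times gives $|U_\cZ(1)|\gtrapprox\delta^m\#\cZ$. Since $U_\cZ(1)$ occupies a bounded range of times, one of its time slices has measure $\gtrapprox\delta^m\#\cZ$. This proves the proposition. \qed

\section{Proof of Proposition \ref{prop:focal}}\label{sec:focal}

There are two steps. We first show that adjoining the focal time to $\Psi$ does not increase the rank at the focal point. We then integrate this infinitesimal statement to verify the hypotheses of Proposition \ref{prop:base}.

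\subsection{The focal time}

For each $z$ there is a time $\tau(z)\in\R\cup\{\infty\}$ with $\rank D(z,\tau(z))\leq r$. It is unique. Indeed, the spaces $\{da+t\,dv=0\}$ for two different $t$ span $\R^{2m}$, so two such times would force $q\leq2r$. The graph of $\tau$ is closed, so $\tau$ is continuous.

Fix $c\notin I$. The map $(x,t)\mapsto(x/(t-c),1/(t-c))$ sends tubes over $I$ to comparable tubes and acts on lines by $(a,v)\mapsto(v,a+cv)$. It preserves the focal rank and replaces $\tau$ by $1/(\tau-c)$. Splitting $\cL_0$ into finitely many pieces and using this map where necessary, we may assume that $\tau$ is bounded on a compact neighborhood of $\cL_0$. We work in this neighborhood.

Let $\sigma_1\geq\sigma_2\geq\cdots$ denote singular values, with $\sigma_0=\infty$. For bounded $t,t'$ we have
\begin{align}\label{eq:unique}
|t-t'|\lesssim\sigma_{r+1}(D(z,t))+\sigma_{r+1}(D(z,t')).
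\end{align}
To see this, note that the $q\times2m$ matrix $[D(z,t)\ \ D(z,t')]$ is $d\Psi$ times a square matrix whose least singular value is $\gtrsim|t-t'|$. Its $q$-th singular value is therefore $\gtrsim|t-t'|$. By Weyl's inequality, its $(2r+1)$-st singular value is at most the right side of \eqref{eq:unique}. Taking $t=\tau(z)$ and $t'=\tau(z')$ in \eqref{eq:unique} shows that $\tau$ is Lipschitz.

When $\sigma_r(D)>\sigma_{r+1}(D)$, let $P$ and $Q$ be the orthogonal projections onto the complements of the first $r$ left and right singular vectors of $D$. Write $A=\nabla_a\Psi$ and $h=(\Psi,\tau)$. Unless a time is indicated, matrices are evaluated at $t=\tau(z)$.

\begin{lemma}\label{lem:dupin}
On the open set where $\rank D=r$, the function $\tau$ is smooth, $|PAQ|\gtrsim1$, and
\begin{align}\label{eq:dtau}
d\tau(\dot z)=\frac{\langle P(\partial_{\dot z}D)Q,\,PAQ\rangle}{|PAQ|^2}.
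\end{align}
Here $\partial_{\dot z}$ is taken with $t$ fixed, and the inner product is Hilbert--Schmidt. On this set the $(q+1)\times m$ matrix $H$ defined by $Hu=dh(-\tau u,u)$ has rank $r$.
\end{lemma}

The last assertion is a projective form of the classical fact that a multiple principal curvature of a hypersurface is constant along its own curvature directions \cite{CR}. A similar use of the symmetry of derivatives appears in Tao's appendix to \cite{GGNSZ} and in \cite[Lemma 3.1]{HJ}.

\begin{proof}
We have $d\Psi=A(da+\tau\,dv)+D\,dv$ and $PD=0$. Since $\Psi$ is a submersion, $PA$ has $q-r$ singular values $\gtrsim1$. Restricting to $\ker D$, which has codimension $r$, we see that $PAQ$ has at least $q-2r\geq2$ singular values $\gtrsim1$.

Near a point $(z,\tau(z))$ with $\rank D=r$, the matrix $PDQ$ is a smooth function of $(z,t)$ that vanishes on the graph of $\tau$. On this graph $PD=0$ and $DQ=0$, so the differential of $PDQ$ is $P(dD)Q$. In particular its $t$-derivative is $-PAQ\neq0$. The implicit function theorem, applied to one entry, shows that $\tau$ is smooth. Differentiating along the graph gives
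\begin{align}\label{eq:codazzi}
P(\partial_{\dot z}D)Q=d\tau(\dot z)\,PAQ,
\end{align}
and \eqref{eq:dtau} follows.

Write $\bar u=(-\tau u,u)$. The expression $(\partial_{\bar u'}D)u=d^2\Psi(\bar u',\bar u)$ is symmetric in $u$ and $u'$. Hence \eqref{eq:codazzi} gives
\begin{align}
d\tau(\bar u')\,PAu=d\tau(\bar u)\,PAu'\qquad\text{for all }u,u'\in\ker D.
\end{align}
If $d\tau(\bar u')\neq0$ for some $u'\in\ker D$, then $PAQ$ has rank at most $1$, a contradiction. Thus $\ker H=\ker D$.
\end{proof}

\subsection{Freezing $r$ coordinates}

We would like to fix $r$ coordinates of $h$ and conclude that the rest are Lipschitz functions of the focal position. The constant rank theorem gives no uniform bound near points where the rank of $D$ drops. Instead we use Taylor approximation and semialgebraic geometry, in the manner of Yomdin's quantitative Sard theorem \cite{Yo}; compare \cite{KR}.

\begin{lemma}\label{lem:path}
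Let $\Sigma$ be a semialgebraic set of bounded complexity and bounded diameter. Then $\Sigma$ has $O(1)$ connected components, and any two points of one component are joined in $\Sigma$ by a semialgebraic path $\gamma$ of bounded complexity and length. Suppose that $f$ is $C^1$ near $\Sigma$ and that $|df-\theta|\lesssim\delta$ on $\Sigma$, where $\theta$ is a $1$-form with semialgebraic coefficients of bounded complexity. Then
\begin{align}
\int_\gamma|df|\lesssim\osc_\Sigma f+\delta.
\end{align}
\end{lemma}

\begin{proof}
The first assertion is a standard consequence of triangulation and Hardt's triviality theorem \cite[Chapter 9]{BCR}. The path splits into $O(1)$ smooth arcs on which $\theta(\dot\gamma)$ has constant sign. On each arc, $\int|df|\leq|\int df|+O(\delta)$.
\end{proof}

Fix an integer $L$, put $\rho=\delta^{1/L}$, and assume $\delta$ is small. Constants may now depend on $L$. Some closed ball $B_*$ of radius $\rho$ centered in $\cL_0$ contains $\gtrsim\rho^{2m}\#\cZ$ of our lines. After a shear $(x,t)\mapsto(x-tv_*,t)$, which only translates the space of lines, we have $|v|\leq\rho$ on $B_*$. Let $x(z)=a+\tau(z)v$ be the position of the focal point.

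\begin{lemma}\label{lem:freeze}
There is $\cZ'\subset\cZ\cap B_*$ with $\#\cZ'\gtrsim\rho^{2m}\delta^r\#\cZ$ and the following property. For every cube $B\subset\R^m$ of side $R\geq\delta$, the set
\begin{align}
\{h(z):z\in\cZ',\ x(z)\in B\}
\end{align}
can be covered by $O(1)$ balls of radius $R$.
\end{lemma}

\begin{proof}
\emph{Step 1: semialgebraic approximations.}
Let $\widetilde\Psi$ be the Taylor polynomial of $\Psi$ of degree $3L+2$ at the center of $B_*$, so that $\|\Psi-\widetilde\Psi\|_{C^2(B_*)}\lesssim\delta^3$. Define $\widetilde D(z,t)$ from $\widetilde\Psi$. Let $\tilde\tau(z)$ be the least minimizer of $\sigma_{r+1}(\widetilde D(z,t))$ over a fixed compact interval containing the range of $\tau$. By \eqref{eq:unique}, $|\tilde\tau-\tau|\lesssim\delta^3$. Hence
\begin{align}
\tilde h=(\widetilde\Psi,\tilde\tau),\qquad\tilde x=a+\tilde\tau v,\qquad\widetilde D=\widetilde D(z,\tilde\tau(z))
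\end{align}
are within $O(\delta^3)$ of $h$, $x$ and $D$.

On $\Omega=\{z\in B_*:\sigma_r(\widetilde D)\geq2\delta\}$ we have $\sigma_r(D)\geq\delta$, so Lemma \ref{lem:dupin} applies. The matrices $D^TD$ and $DD^T$ have a spectral gap of at least $\delta^2$ after the $r$-th eigenvalue. The projections associated with $\widetilde D$ are therefore within $O(\delta)$ of $P$ and $Q$. Evaluating the right side of \eqref{eq:dtau} with $\widetilde\Psi$ and $\tilde\tau$ gives a $1$-form within $O(\delta)$ of $d\tau$ on $\Omega$. From it we obtain $O(\delta)$-approximations on $\Omega$ to $dh$, to $dx=da+\tau\,dv+v\,d\tau$, and to $H$. Call the last one $\widetilde H$. By the Tarski--Seidenberg theorem, all these approximations are semialgebraic of bounded complexity.

\emph{Step 2: choosing the coordinates.}
Suppose a matrix $M$ is within $O(\delta)$ of a matrix of rank at most $j$. Choosing rows of the latter that span a maximal volume and using Cramer's rule, we find a set $G$ of $j$ row indices such that
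\begin{align}\label{eq:dominant}
|Mu|\leq C(|M_Gu|+\delta|u|)\qquad\text{for all }u.
\end{align}
Apply this to $\widetilde H$ with $j=r$ on $\Omega$, and to $\widetilde D$ with $j=r-1$ on $B_*\setminus\Omega$. The latter set is empty if $r=0$. Condition \eqref{eq:dominant} is semialgebraic, and it survives $O(\delta)$ perturbations of $M$ with a larger $C$. So $B_*$ is covered by $O(1)$ semialgebraic sets $\Sigma$ of bounded complexity, each with a set $G\subset\{1,\ldots,q+1\}$ of $r$ indices, of one of two types:
\begin{enumerate}[label=(\alph*)]
\item $\Sigma\subset\Omega$, and $|Hu|\lesssim|H_Gu|+\delta|u|$ on $\Sigma$;
\item $G=G'\cup\{q+1\}$, and $|Du|\lesssim|D_{G'}u|+\delta|u|$ on $\Sigma$.
\end{enumerate}
By pigeonholing, there are one such $\Sigma$ and a point $c\in\R^r$ for which
\begin{align}
\cZ'=\{z\in\cZ\cap\Sigma:|h_G(z)-c|\leq\delta\}
\end{align}
has the required cardinality.

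\emph{Step 3: integration.}
Given $B$, put
\begin{align}
\Sigma_B=\{z\in\Sigma:|\tilde h_G(z)-c|\leq2\delta,\ \tilde x(z)\in2B\}.
\end{align}
This set has bounded complexity and contains every $z\in\cZ'$ with $x(z)\in B$. On it, $\osc h_G\lesssim\delta$ and $\osc x\lesssim R$. It suffices to show that $h$ changes by $O(R)$ along each path $\gamma\subset\Sigma_B$ from Lemma \ref{lem:path}.

In case (a), let $\omega=da+\tau\,dv=dx-v\,d\tau$. Then $dh=(\nabla_ah)\omega+H\,dv$, and $\nabla_ah$ is bounded. Using this identity for $h$ and then for $h_G$, we get
\begin{align}
|dh|&\lesssim|\omega|+|H_G\,dv|+\delta|dz|\\
&\lesssim|dx|+\rho|d\tau|+|dh_G|+\delta|dz|.
\end{align}
Since $\tau$ is a coordinate of $h$ and $\rho$ is small, the term $\rho|d\tau|$ can be absorbed on the left. Lemma \ref{lem:path}, applied to the coordinates of $x$ and $h_G$, now gives $\int_\gamma|dh|\lesssim R$.

In case (b), $\tau$ is within $O(\delta)$ of a constant $t_1$ on $\Sigma_B$. Put $x_1=a+t_1v$. Then $x_1=x+O(\delta)$, $D(z,t_1)=D+O(\delta)$, and $d\Psi=A\,dx_1+D(z,t_1)\,dv$. As before,
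\begin{align}
|d\Psi|\lesssim|dx_1|+|d\Psi_{G'}|+\delta|dz|.
\end{align}
Lemma \ref{lem:path} applies to $x_1$, which is linear, and to $\Psi_{G'}$, with $\theta=d\widetilde\Psi_{G'}$. So $\int_\gamma|d\Psi|\lesssim R$.
\end{proof}

\subsection{Conclusion}

Mark the focal point $(x(z),\tau(z))$ on each line of $\cZ'$. Lemma \ref{lem:freeze} gives hypothesis (ii) of Proposition \ref{prop:base}. Since the directions are $\delta$-separated, its case $R=\delta$ gives hypothesis (i). Hence $\gtrapprox\#\cZ'$ lines are $\delta$-separated at some bounded time $t_*$.

Choose a unit interval $J$ at distance $\sim1$ from both $t_*$ and $I$. Lemma \ref{lem:slice}, applied to the union of the tubes over $J$, shows that $\gtrapprox\#\cZ'$ lines are $\delta$-separated at some time in $J$. A second application, now to $E$ over $I$, gives
\begin{align}
|E|\gtrapprox\lambda^n\delta^m\#\cZ'\gtrsim\delta^{2m/L}\lambda^n\delta^{m+r}\#\cZ.
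\end{align}
Since $L$ is arbitrary, Proposition \ref{prop:focal} follows. \qed

\section{Proof of Theorem \ref{thm:dimension}}\label{sec:dimension}

Write $r=r(\Psi)$, $s=\min(r,\lfloor q/2\rfloor)$ and $j=\lfloor e\rfloor$.

\subsection{The inequality}

Put $i=\min(j,r)$. Suppose that $\dH\Psi(\Lambda)>\alpha>e+i$, where $\alpha$ is as close to $e+i$ as we like. By countable stability we may assume that $\Lambda\subset\cL_0$, that $K$ contains the segment of each line over a fixed interval $I$, and that the Hausdorff content $\mathcal H^\alpha_\infty(\Psi(\Lambda))$ is positive.

Choose $e'$ with $e<e'<\alpha-i$. Cover $K$ by arbitrarily small balls, of which at most $2^{l(1+e')}$ have radius in $(2^{-l-1},2^{-l}]$. For each line there is an $l$ such that the balls of that size cover a proportion $\gtrsim l^{-2}$ of its segment. By subadditivity, for some $l$ the directions of these lines have content $\gtrsim l^{-2}$.

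Set $\delta=2^{-l}$, and let $E$ be the $\delta$-neighborhood of the balls of that size. Then
\begin{align}\label{eq:small}
|E|\lesssim\delta^{m-e'}.
\end{align}
By the discrete Frostman lemma \cite[Proposition A.1]{FO}, we can select a set $\cZ$ of $\gtrapprox\delta^{-\alpha}$ of these lines whose directions are $\delta$-separated, with $O((R/\delta)^\alpha)$ directions in each ball of radius $R\geq\delta$. The set $E$ is $\lambda$-dense along $\cZ$ with $\lambda\gtrsim l^{-2}$.

If $j\leq r$, we may take $\alpha=2j+\beta$ with $0<\beta<1$. Here $j\leq m-1$ because $\alpha<q\leq2m$. Since $\Psi$ is Lipschitz on $\cL_0$, Theorem \ref{thm:Z} applies. If $r<j$, then $q>e+r\geq2r+1$, and Proposition \ref{prop:focal} applies. In both cases $|E|\gtrapprox\delta^{m+i-\alpha}$, which contradicts \eqref{eq:small} for small $\delta$. This proves \eqref{eq:main}.

\subsection{Sharpness}\label{subsec:sharp}

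The examples come from the lines in a generic plane.

\begin{lemma}\label{lem:pencil}
Let $A,B:\R^m\to\R^q$ be linear maps whose images together span $\R^q$. Suppose that $2s\leq q$ and that $\rank(\xi A+\eta B)\geq s$ for all real $(\xi,\eta)\neq0$. Then there are $u_1,\ldots,u_s$ such that the $2s$ vectors $Au_i,Bu_i$ are linearly independent.
\end{lemma}

\begin{proof}
Assume $s\geq1$. Let $s'$ be the largest rank of $\xi A+\eta B$. It is attained for all but finitely many ratios $[\xi:\eta]$. If $s'=s$, then $q=2s$ and the images of $A$ and $B$ are complementary. In that case take a basis of a common complement of their kernels.

Suppose $s'>s$. For a fixed $[c:c']\in\R P^{2s-1}$, the relation $\sum c_iAu_i+\sum c_i'Bu_i=0$ defines a linear subspace of $(\R^m)^s$. If $c$ and $c'$ are independent, its codimension is $q>2s-1$. Otherwise $(c,c')=(\xi b,\eta b)$, and the codimension is $\rank(\xi A+\eta B)$. This is $s'>s$ on an $s$-dimensional set of parameters, and at least $s$ on the remaining set, which has dimension at most $s-1$. In every case the codimension exceeds the number of parameters. So almost every $(u_1,\ldots,u_s)$ satisfies no relation.
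\end{proof}

Let $z_0$ attain the maximum in \eqref{eq:frank}, and apply the lemma to $\nabla_a\Psi(z_0)$ and $\nabla_v\Psi(z_0)$. For a subspace $U\subset\R^m$ put $V(U)=d\Psi_{z_0}(U\oplus U)$. The vectors $u_1,\ldots,u_s$ each increase $\dim V(U)$ by $2$. After that, as long as $V(U)\neq\R^q$, some further vector increases it by at least $1$. So there is a subspace $U$ of dimension $j$ with
\begin{align}
\dim V(U)\geq\min(2j,j+s,q)=\min(2j,j+r,q).
\end{align}
Let $\Lambda_0$ be a small closed ball about $z_0$ in $z_0+U\oplus U$. All its lines lie in the $(j+1)$-plane $\ell_{z_0}+U\times\{0\}$.

If $V(U)=\R^q$, then $\Psi(\Lambda_0)$ contains a ball and we are done. This always happens for $j=q-s$, which gives the $d$-plane in Theorem \ref{thm:flat}.

Otherwise choose $z_1$ with $d\Psi_{z_0}(z_1)\notin V(U)$. Let $F$ be a compact subset of a small interval about $0$ with Hausdorff and box dimension $e-j$, and put $\Lambda=\Lambda_0+Fz_1$. The union $K$ of the segments over $I$ lies in a Lipschitz image of a bounded subset of $U\times F\times I$, so $\dH K\leq1+e$. Let $U'\subset U\oplus U$ be a subspace mapped isomorphically onto $V(U)$. Near $z_0$, the map $\Psi$ embeds $z_0+U'+\R z_1$. Hence
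\begin{align}
\dH\Psi(\Lambda)\geq\dim V(U)+e-j\geq\min(e+j,e+r).
\end{align}
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:maximal}}\label{sec:maximal}

Keep the notation $s=\min(r,\lfloor q/2\rfloor)$ and put $k=q-s=d-1$, so that $1\leq k\leq m$. Let $\cZ\subset\cL_0$ have $\delta$-separated directions. If $E$ is $\lambda$-dense along $\cZ$ over any fixed interval, then
\begin{align}\label{eq:volume}
|E|\gtrapprox\lambda^n\delta^{m+s}\#\cZ.
\end{align}
For $q\geq2r+2$ this is Proposition \ref{prop:focal}. Otherwise $s=\lfloor q/2\rfloor$. If $q=2s+1$, apply Theorem \ref{thm:Z} with $j=s$ and $\beta=1$. If $q=2s$, first pass to $\gtrsim\delta\,\#\cZ$ lines for which the last coordinate of $\Psi$ lies in an interval of length $\delta$, and apply it with $j=s-1$ and $\beta=1$.

We need to improve $\lambda^n$ to $\lambda^d$. We do so by finding a time at which the lines are spread out in $k$ dimensions, and then projecting to $\R^d$. Generic projections are used to compare Kakeya problems in different dimensions in \cite{KM}.

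\subsection{A well-distributed slice}

Fix $\eps>0$ and a unit interval $J$ at distance $1$ from $I$. Let $R\in[\delta,1]$ be a dyadic multiple of $\delta$. Call $(z,t)\in\cZ\times J$ \emph{heavy at scale $R$} if more than $\delta^{-q-\eps}R^k$ lines of $\cZ$ are within $R$ of $a+tv$ at time $t$. Let $E_R$ be the union of the discs $B(a+tv,R)\times\{t\}$ over the heavy pairs. Taking a maximal $3R$-separated set of centers in each slice, we get
\begin{align}
|E_R|\lesssim R^{m-k}\delta^{q+\eps}\#\cZ.
\end{align}
Let $\cZ_R$ consist of the lines that are heavy for a set of times of measure at least $\delta^{\eps/(2n)}$. It contains $\gtrsim(\delta/R)^q\#\cZ_R$ lines with $R$-separated directions. By \eqref{eq:volume} at scale $R$,
\begin{align}
|E_R|\gtrsim_\eps\delta^{3\eps/4}R^{m+s}(\delta/R)^q\#\cZ_R=R^{m-k}\delta^{q+3\eps/4}\#\cZ_R.
\end{align}
Thus $\#\cZ_R\lesssim_\eps\delta^{\eps/4}\#\cZ$.

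There are $O(\log(1/\delta))$ scales. So for small $\delta$ there is a time $t_*\in J$ at which at least half of the lines are heavy at no scale. Keep only these lines, and write $x_z=a+t_*v$. Then for all $R\geq\delta$,
\begin{align}\label{eq:frostman}
\#\{z':|x_{z'}-x_z|\leq R\}\lesssim\delta^{-q-\eps}R^k.
\end{align}

\subsection{Projection}

A random orthogonal projection $\Pi:\R^m\to\R^k$ satisfies $|\Pi u|\leq\delta$ with probability $O((\delta/|u|)^k)$. By \eqref{eq:frostman}, for some $\Pi$ there are $O_\eps(\delta^{k-q-2\eps}\#\cZ)$ pairs with $|\Pi x_z-\Pi x_{z'}|\leq\delta$. By Tur\'an's theorem, there are $\gtrsim_\eps\delta^{q-k+2\eps}\#\cZ$ lines for which the points $\Pi x_z$ are $\delta$-separated.

Suppose now that $E$ is a union of grid cubes of side $\sim\delta$ and is $\lambda$-dense along $\cZ$ over $I$. Its image $E'\subset\R^d$ under $(x,t)\mapsto(\Pi x,t)$ has $|E'|\lesssim\delta^{d-n}|E|$. By Fubini's theorem, $E'$ is $c\lambda$-dense along the projected lines. Lemma \ref{lem:slice} in $\R^d$ gives $|E'|\gtrapprox\lambda^d\delta^{q+2\eps}\#\cZ$. Since $\eps$ is arbitrary,
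\begin{align}
\lambda^d\,\delta^q\#\cZ\lessapprox\delta^{d-n}|E|.
\end{align}
Choose one line for each point of a maximal $\delta$-separated subset of $\{\cK^\Psi_\delta1_E>\lambda\}$. We obtain
\begin{align}
\lambda^d\,|\{\cK^\Psi_\delta1_E>\lambda\}|\lessapprox\delta^{d-n}|E|.
\end{align}
Integrating over $\lambda\in[\delta,1]$ proves \eqref{eq:maximal} for $f=1_E$, since smaller $\lambda$ contribute $O(\delta^d)\lesssim\delta^{d-n}|E|$.

Finally let $\|f\|_d=1$. After enlarging $\delta$ and $I$ by constant factors, we may replace $|f|$ by its averages on grid cubes of side $\sim\delta$. These averages are $O(\delta^{-n/d})$. The part where they are at most $1$ contributes $O(1)$ to the left side of \eqref{eq:maximal}. The rest splits into $O(\log(1/\delta))$ dyadic level sets, each a union of cubes. This proves the theorem. \qed

\end{document}
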